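\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsl}{\boldsymbol{l}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bsxi}{\boldsymbol{\xi}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\wor}{\mathrm{wor}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Nm}{Nm}
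\allowdisplaybreaks

\title{Optimal rates and tractability for integration\\ in subspaces of the Wiener algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal order of numerical integration in the subspaces of the Wiener algebra with Fourier weights $\prod_{j=1}^d\max(1,|k_j|)^\alpha$. For $\alpha\ge1/2$, the $n$th minimal worst-case error has exact order $n^{-\alpha-1/2}$ in every dimension. Earlier bounds contained a power of $\log n$ that grows linearly with $d$. The optimal rule is explicit, has positive weights and does not depend on $\alpha$: its nodes are the coordinatewise squares of Frolov points. With number fields taken from a class field tower, the constant is at most exponential in $d$. This locates the transition from the rate $n^{-1/2}$ to the optimal rate at $n=\re^{\Theta(d)}$, and it yields the optimal rate with a dimension-independent constant for summable coordinate weights. For $0<\alpha<1/2$ we find the order up to a power of $\log\log n$. In the randomized setting the exact order is $n^{-\alpha-1}$ for all $\alpha\ge0$. For the Wiener algebra itself it is $1/n$, uniformly in $d$.
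\end{abstract}

\noindent{\small\textbf{AMS subject classifications:} 41A55, 42B05, 65D30, 65D32, 11H06}

\section{Introduction}
\subsection{Integration and minimal errors}

We ask how accurately the integral
\[ I_d(f)=\int_{[0,1)^d}f(\bsx)\rd\bsx \]
of a continuous one-periodic real function can be computed from $n$ of its values. We are interested both in the decay of the error for fixed $d$ and in its dependence on $d$.

Let $F$ be a normed space of such functions. A deterministic algorithm $Q$ evaluates $f$ at no more than $n$ nodes, possibly chosen adaptively, and applies an arbitrary map to the results. We write
\[ e^{\wor}(F,Q)=\sup_{\|f\|\le1}|I_d(f)-Q(f)|,\qquad e^{\wor}(n,F)=\inf_Q e^{\wor}(F,Q). \]
By a theorem of Smolyak and Bakhvalov \cite[Theorem~4.7]{NW08}, the infimum does not change if we admit only \emph{linear rules}
\[ Q(f)=\sum_{h=1}^{n}c_hf(\bsx_h),\qquad c_h\in\RR. \]
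A linear rule with all $c_h=1/n$ is called a quasi-Monte Carlo (QMC) rule.

A randomized algorithm is a measurable family $(Q_\omega)$ of deterministic algorithms, indexed by a probability space. Its error is $\sup_{\|f\|\le1}\EE|I_d(f)-Q_\omega(f)|$. We let $e^{\ran}(n,F)$ be the infimum of this error over all algorithms that use at most $n$ function values on average, for every input.

The information complexity $n^{\wor}(\varepsilon,F)$ is the least number of nodes that permits a worst-case error of at most $\varepsilon$. For a sequence of spaces indexed by $d$, one speaks of \emph{polynomial tractability} if it is bounded by a polynomial in $\varepsilon^{-1}$ and $d$. Tractability is \emph{strong} if the bound does not involve $d$.

\subsection{Subspaces of the Wiener algebra and known results}

Put $\chi_{\bsk}(\bsx)=\re^{2\pi\ri\bsk\cdot\bsx}$. A \emph{Fourier weight} is an even function $r:\ZZ^d\to[1,\infty)$. It defines the space $F_{d,r}$ with the norm
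\[ \|f\|=\sum_{\bsk\in\ZZ^d}|\hat f(\bsk)|\,r(\bsk). \]
Our main examples are the product weights
\[ r(\bsk)=\br{\bsk}^\alpha,\qquad \br{\bsk}=\prod_{j=1}^d\br{k_j},\qquad \br{k}=\max(1,|k|), \]
for which we denote the space by $F_d^\alpha$. Thus $F_d^0$ is the Wiener algebra. For a linear rule $Q$ let $\Ecal_Q(\bsk)=Q(\chi_{\bsk})-I_d(\chi_{\bsk})$. Then
\begin{equation}\label{eq:error}
 e^{\wor}(F_{d,r},Q)=\sup_{\bsk\in\ZZ^d}\frac{|\Ecal_Q(\bsk)|}{r(\bsk)}.
\end{equation}
The upper bound comes from the Fourier series, and equality from the functions $\cos(2\pi\bsk\cdot\bsx+\theta)$.

Dick \cite{D14} and Goda \cite{G23} discovered that integration can be polynomially tractable in subspaces of the Wiener algebra even when all variables are equally important; see also \cite{CJ24,K24}. Dick, Goda and Suzuki \cite{DGS24} showed that the deterministic error in $F_d^0$ never falls below $1/2$, whereas
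\[ n^{\wor}(\varepsilon,F_d^1)\le Cd\,\varepsilon^{-2}\log(1+\varepsilon^{-1}). \]
They also obtained the randomized error $O(1/n)$, uniformly in $d$, for a Fourier weight of logarithmic growth.

These deterministic bounds decay no faster than $n^{-1/2}$. Lattice rules do not exceed the rate $n^{-\alpha}$ in $F_d^\alpha$, because $(n,0,\ldots,0)$ always lies in the dual lattice. Better rates for fixed $d$ have come from nonlinear $L_2$-approximation. As observed in \cite{DGS24}, the results of Jahn, Ullrich and Voigtlaender \cite{JUV23} give
\begin{equation}\label{eq:known}
 e^{\wor}(n,F_d^\alpha)\le C_{d,\alpha}\,n^{-\alpha-1/2}(\log n)^{c(d)},\qquad c(d)\ge(d-1)\alpha+1/2.
\end{equation}
Sharper restricted isometry estimates, such as those of \cite{BIK26}, reduce the logarithmic losses in this approach, but no bound for $L_2$-approximation can go below $n^{-\alpha-1/2}(\log n)^{(d-1)\alpha}$. Indeed, the unit ball contains a $2n$-dimensional $\ell_1$-ball with radius of order $(n^{-1}\log^{d-1}n)^\alpha$; see \cite{M26} for the widths of these spaces. How \eqref{eq:known} compares with the tractability bound was left as a question in \cite{DGS24}.

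\subsection{Summary of our results}

We show that integration needs none of the logarithms in \eqref{eq:known}, and we make the dependence on $d$ explicit.

\begin{enumerate}
\item (Theorems~\ref{thm:lower} and~\ref{thm:main}) For $\alpha\ge1/2$ and all $n,d\ge1$,
\[ c_\alpha\,n^{-\alpha-1/2}\le e^{\wor}(n,F_d^\alpha)\le B_\alpha^d\,n^{-\alpha-1/2}. \]
In particular, the exact order in the space $F_d^1$ of \cite{DGS24} is $n^{-3/2}$. One explicit rule attains the optimal order for all these $\alpha$, and for a large class of other Fourier weights (Corollary~\ref{cor:general}).

\item (Theorem~\ref{thm:joint}) For $\alpha\ge1/2$, the error is $n^{-1/2}$ up to a factor $O(\sqrt d)$ as long as $n\le2^{d-2}$. The faster rate takes over at $n=\re^{O(d)}$. This answers the question from \cite{DGS24}.

\item (Theorem~\ref{thm:weighted}) For $\alpha\ge1/2$ and coordinate weights with $\sum_j\gamma_j^{2/(2\alpha+1)}<\infty$, the rate $n^{-\alpha-1/2}$ holds with a constant independent of $d$ and with no loss in the exponent.

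\item (Theorem~\ref{thm:small}) For $0<\alpha<1/2$ and fixed $d$, the order is $n^{-\alpha-1/2}$ up to a factor $(\log\log n)^{d/2}$.

\item (Theorem~\ref{thm:ran}) For all $\alpha\ge0$, the randomized error has exact order $n^{-\alpha-1}$. For $\alpha=0$ the constants are absolute, so no logarithmic weight is needed for strong tractability.

\item (Corollary~\ref{cor:shift}) A fixed set of nodes with a single random shift attains the optimal randomized rate in Korobov spaces.
\end{enumerate}

The idea behind the first result is as follows. A lattice rule has error of size one at each point of the dual lattice. A change of variables with nonzero curvature spreads the error at such a point $\bsxi$ over about $\br{\bsxi}$ frequencies and reduces its size to $\br{\bsxi}^{-1/2}$. For Frolov's lattices \cite{F76} every nonzero dual point has $\br{\bsxi}\gtrsim n$, so we gain a factor $n^{-1/2}$.

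The spreading effect is classical in the theory of the Wiener algebra, where it shows that nonlinear substitutions do not preserve absolute convergence \cite{BH53,K70}. Changes of variables have long been combined with Frolov's rule to handle boundary conditions; see \cite{NUU17}. To our knowledge they have not been used to improve its rate. Our use of class field towers parallels the use of function field towers by Niederreiter and Xing \cite{NX96}.

Some gaps remain. We do not know whether the factor in the fourth result can be removed, or whether equal weights can attain the exact order. We also do not determine the best base $B_\alpha$ or the weakest condition on the coordinate weights.

Throughout, $\hat g(\xi)=\int_\RR g(y)\re^{-2\pi\ri\xi y}\rd y$ for a function $g$ on the line, and fractional parts $\{\cdot\}$ are taken coordinatewise.

\section{Lower bound}

The following bound holds for all deterministic algorithms. Its proof is the rank argument familiar from the Welch bound \cite{W74}.

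\begin{theorem}\label{thm:lower}
Let $n,d\ge1$, and let $S\subset\ZZ^d$ be a finite set with $|S|\ge2n$. Then, for every Fourier weight $r$,
\begin{equation}\label{eq:lower}
 e^{\wor}(n,F_{d,r})\ge\frac1{2\sqrt n}\,\min_{\bsk,\bsl\in S}\frac1{r(\bsk-\bsl)}.
\end{equation}
In particular, for every $\alpha\ge0$,
\[ e^{\wor}(n,F_d^\alpha)\ge\frac1{2\sqrt n}\,\min\left(1,\frac{2^{d-2}}n\right)^{\alpha}. \]
\end{theorem}

\begin{proof}
We may assume that $|S|=2n$, and it suffices to consider a linear rule $Q$. The matrix $G=(Q(\chi_{\bsk-\bsl}))_{\bsk,\bsl\in S}$ is Hermitian and has rank at most $n$, since each node contributes a matrix of rank at most one. Hence
\[ G-\mathrm{Id}=(\Ecal_Q(\bsk-\bsl))_{\bsk,\bsl\in S} \]
has the eigenvalue $-1$ with multiplicity at least $n$. Its squared Frobenius norm is therefore at least $n$, and one of its $4n^2$ entries has modulus at least $1/(2\sqrt n)$. With \eqref{eq:error} this gives \eqref{eq:lower}.

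For the second claim take $S=\{0,1\}^{d-1}\times\{0,\ldots,N-1\}$ with $N=\lceil4n/2^d\rceil$. Then $|S|\ge2n$, and $\br{\bsk-\bsl}\le\max(1,4n/2^d)$ for $\bsk,\bsl\in S$.
\end{proof}

\section{Optimal rates in the deterministic setting}

\subsection{Numerical integration in $F_d^\alpha$ for $\alpha\ge1/2$}

Our main result matches the lower bound.

\begin{theorem}\label{thm:main}
For every $\alpha\ge1/2$ there is a constant $B_\alpha$ such that, for all $n,d\ge1$,
\[ e^{\wor}(n,F_d^\alpha)\le B_\alpha^d\,n^{-\alpha-1/2}. \]
The bound is attained by a linear rule with positive weights that does not depend on $\alpha$.
\end{theorem}

We first describe the rule. For a lattice $\Lambda\subset\RR^d$ let
\[ \Nm(\Lambda)=\inf_{\bsy\in\Lambda\setminus\{\bszero\}}|y_1\cdots y_d|. \]
Let $K$ be a totally real number field of degree $d$, with ring of integers $\mathcal O_K$, different $\mathfrak D$ and discriminant $\Delta$. Let $\sigma:K\to\RR^d$ list its real embeddings, and put
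\[ \Gamma=n^{-1/d}\sigma(\mathcal O_K). \]
Since $\sigma(a)\cdot\sigma(b)$ is the trace of $ab$, the dual lattice is $\Gamma^*=n^{1/d}\sigma(\mathfrak D^{-1})$. Nonzero elements of $\mathcal O_K$ have norm at least $1$ in absolute value, and those of $\mathfrak D^{-1}$ at least $1/\Delta$. Thus
\begin{equation}\label{eq:norms}
 \Nm(\Gamma)\ge\frac1n,\qquad \Nm(\Gamma^*)\ge\frac n\Delta.
\end{equation}

Fix a smooth function $\psi\ge0$ with compact support in $(1,4)$ such that $\sum_{m\in\ZZ}\psi(x+m)=1$. For instance, convolve the indicator function of $[2,3]$ with a smooth probability density on $[-1/2,1/2]$. Set $w(y)=2y\,\psi(y^2)$ for $y>0$ and $w(y)=0$ otherwise, so that $w$ is smooth and supported in $(1,2)$. Our rule is
\begin{equation}\label{eq:rule}
 Q_{K,n}(f)=\det(\Gamma)\sum_{\bsy\in\Gamma}w(y_1)\cdots w(y_d)\;f\bigl(\{y_1^2\},\ldots,\{y_d^2\}\bigr).
\end{equation}
For $d=1$ its nodes are among the points $\{h^2/n^2\}$ with $n<h<2n$.

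Two lemmas are needed. The first is a version of the usual counting argument for Frolov's lattices, with control of the constants.

\begin{lemma}\label{lem:lattice}
Let $\Lambda\subset\RR^d$ be a lattice with $\Nm(\Lambda)\ge\nu>0$.
\begin{enumerate}
\item[(i)] A box $\prod_j[a_j,b_j)$ of volume $v$ contains at most $\lceil v/\nu\rceil$ points of $\Lambda$.
\item[(ii)] If $s\ge1$, $A\ge s+2$ and $t_1,\ldots,t_d>0$, then
\[ \sum_{\bsxi\in\Lambda\setminus\{\bszero\}}\prod_{j=1}^d\left(1+\frac{|\xi_j|}{t_j}\right)^{-A}\le2\cdot4^d\left(\frac{t_1\cdots t_d}\nu\right)^s. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cut the box into $\lceil v/\nu\rceil$ half-open boxes of volume at most $\nu$. The difference of two points in one of them has coordinate product less than $\nu$ in absolute value. So each contains at most one lattice point.

(ii) Put $M=t_1\cdots t_d/\nu$. After dividing the $j$th coordinate by $t_j$, we may assume that all $t_j=1$ and $\Nm(\Lambda)\ge1/M$. Write $P(\bsxi)=\prod_j(1+|\xi_j|)$. By (i), each unit cube $\prod_j[a_j,a_j+1)$ with $a_j\in\ZZ$ contains at most $\lceil M\rceil$ lattice points. Therefore
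\[ \sum_{\bsxi\in\Lambda}P(\bsxi)^{-2}\le\lceil M\rceil\,(2\zeta(2))^d\le4^d\lceil M\rceil. \]
Every nonzero lattice point satisfies $P(\bsxi)\ge\max(1,1/M)$. The sum in question is thus at most $4^d\lceil M\rceil\min(1,M)^s$. As $s\ge1$, we have $\lceil M\rceil\min(1,M)^s\le2M^s$ both for $M\le1$ and for $M\ge1$.
\end{proof}

The second lemma is where the squaring of the nodes pays off. For $k\in\ZZ$ and $\xi\in\RR$ define
\[ J(k,\xi)=\int_\RR w(y)\,\re^{2\pi\ri(ky^2-\xi y)}\rd y. \]

\begin{lemma}\label{lem:phase}
We have $J(0,0)=1$ and $J(k,0)=0$ for $k\ne0$. For every integer $A\ge1$ there is a constant $C_A$ such that, for all $k$ and $\xi$,
\[ |J(k,\xi)|\le C_A\,\br{k}^{-1/2}\left(1+\frac{|\xi|}{\br{k}}\right)^{-A}. \]
\end{lemma}

\begin{proof}
Substituting $x=y^2$ and periodizing $\psi$, we find
\[ J(k,0)=\int_\RR\psi(x)\re^{2\pi\ri kx}\rd x=\int_0^1\re^{2\pi\ri kx}\rd x. \]

The phase $\phi(y)=ky^2-\xi y$ has second derivative $2k$. For $k\neq0$, van der Corput's lemma \cite[Chapter~VIII, \S1.2]{S93} gives $|J(k,\xi)|\le C|k|^{-1/2}\int|w'|$, uniformly in $\xi$. Also $|J(0,\xi)|\le1$. This proves the claim for $|\xi|\le8\br{k}$.

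If $|\xi|>8\br{k}$, then on $[1,2]$ we have $|\phi'|\ge|\xi|/2$, $|\phi''|\le|\xi|$ and $\phi'''=0$. Integrating by parts $A+1$ times yields
\[ |J(k,\xi)|\le C_A'|\xi|^{-A-1}\le C_A'\br{k}^{-1/2}\bigl(|\xi|/\br{k}\bigr)^{-A}, \]
which implies the claim in this range too.
\end{proof}

Together, the lemmas control the error of \eqref{eq:rule} at every frequency.

\begin{corollary}\label{cor:rule}
The rule $Q=Q_{K,n}$ has at most $n$ nodes. For every $\alpha\ge1/2$ there is a constant $C_\alpha\ge1$, independent of $d$, $K$ and $n$, such that
\[ |\Ecal_Q(\bsk)|\le C_\alpha^d\left(\frac\Delta n\right)^{\alpha+1/2}\br{\bsk}^\alpha\qquad\text{for all }\bsk\in\ZZ^d. \]
\end{corollary}

\begin{proof}
Only points of $\Gamma\cap[1,2)^d$ have nonzero weight. By \eqref{eq:norms} and Lemma~\ref{lem:lattice}(i) there are at most $n$ of them.

Poisson summation, applied to the smooth compactly supported function $\prod_jw(y_j)\re^{2\pi\ri k_jy_j^2}$, gives
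\[ Q(\chi_{\bsk})=\sum_{\bsxi\in\Gamma^*}\prod_{j=1}^dJ(k_j,\xi_j). \]
By Lemma~\ref{lem:phase}, the term $\bsxi=\bszero$ equals $I_d(\chi_{\bsk})$. Take $s=\alpha+1/2\ge1$ and $A=\lceil s\rceil+2$. Lemma~\ref{lem:phase} and Lemma~\ref{lem:lattice}(ii), with $t_j=\br{k_j}$ and $\nu=n/\Delta$, show that
\begin{align*}
 |\Ecal_Q(\bsk)|&\le C_A^d\,\br{\bsk}^{-1/2}\sum_{\bsxi\in\Gamma^*\setminus\{\bszero\}}\prod_{j=1}^d\left(1+\frac{|\xi_j|}{\br{k_j}}\right)^{-A}\\
 &\le2(4C_A)^d\,\br{\bsk}^{-1/2}\left(\frac{\Delta\br{\bsk}}n\right)^{\alpha+1/2}.\qedhere
\end{align*}
\end{proof}

For fixed $d$, any totally real field of degree $d$ now gives the optimal order. An explicit choice is the subfield of degree $d$ of $\QQ(\cos(2\pi/p))$ for a prime $p\equiv1\pmod{2d}$. The dependence on $d$ in Theorem~\ref{thm:main} requires fields of small discriminant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
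By the work of Golod and Shafarevich \cite{GS64}, some real quadratic field has an infinite $2$-class field tower; see also \cite{M78}. An infinite pro-$2$ group has open subgroups of every index $2^i$. The corresponding extensions are unramified at all places, so they are totally real and have the same root discriminant. Hence there is an absolute constant $\Delta_0$ such that, for every power of two $D$, some totally real field of degree $D$ has discriminant at most $\Delta_0^D$.

Given $d$, choose $D$ with $d\le D<2d$. A function in $F_d^\alpha$, viewed as a function of $D$ variables, keeps its norm and its integral. Applying \eqref{eq:rule} in dimension $D$, we obtain from Corollary~\ref{cor:rule} and \eqref{eq:error} the assertion with $B_\alpha=(C_\alpha\Delta_0^{\alpha+1/2})^2$.
\end{proof}

The same rule is optimal well beyond product weights. Call $r$ \emph{monotone} if it is a nondecreasing function of each $|k_j|$, and put
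\[ \rho(t)=\inf\{r(\bsk):\br{\bsk}\ge t\}. \]

\begin{corollary}\label{cor:general}
Fix $d$ and $K$. Let $r$ be a monotone Fourier weight, and suppose that for some $c,C>0$ and $a\ge1/2$,
\[ c\lambda^{1/2}\le\frac{\rho(\lambda t)}{\rho(t)}\le C\lambda^a\qquad\text{for all }\lambda,t\ge1. \]
Then
\[ e^{\wor}(n,F_{d,r})\asymp e^{\wor}(F_{d,r},Q_{K,n})\asymp\frac1{\sqrt n\,\rho(n)}. \]
\end{corollary}

\begin{proof}
Let $M=\br{\bsk}/n$. Corollary~\ref{cor:rule}, used with $\alpha=1/2$ and with $\alpha=a$, gives $|\Ecal_Q(\bsk)|\lesssim n^{-1/2}\min(M^{1/2},M^a)$. By hypothesis, $r(\bsk)\ge\rho(\br{\bsk})\gtrsim\rho(n)\min(M^{1/2},M^a)$. This proves the upper bound.

If $\br{\bsk}\ge2n$, then \eqref{eq:lower} with $S=\prod_j\{0,\ldots,|k_j|\}$ gives the lower bound $1/(2\sqrt n\,r(\bsk))$. Optimize over $\bsk$ and use $\rho(2n)\lesssim\rho(n)$.
\end{proof}

For example, the isotropic weight $\max(1,|k_1|,\ldots,|k_d|)^s$ with $s\ge d/2$ has the exact order $n^{-s/d-1/2}$.

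\subsection{Dependence on the dimension}

We can now compare the asymptotic rate with the tractability bound.

\begin{theorem}\label{thm:joint}
For $\alpha\ge1/2$ and all $n,d\ge1$,
\[ \frac12\min\left(1,\frac{2^{\alpha(d-2)}}{n^\alpha}\right)\le\sqrt n\;e^{\wor}(n,F_d^\alpha)\le\min\left(4\sqrt d,\frac{B_\alpha^d}{n^\alpha}\right). \]
\end{theorem}

\begin{proof}
In view of Theorems~\ref{thm:lower} and~\ref{thm:main}, only the bound $4\sqrt d$ remains. It follows from the argument with Hoeffding's inequality in \cite{DGS24}, if we sum over all frequencies instead of truncating.

Let $Q$ be the QMC rule with $n$ independent uniform nodes. It has $\Ecal_Q(\bszero)=0$. For $\bsk\ne\bszero$, Hoeffding's inequality for the real and imaginary parts shows that $|\Ecal_Q(\bsk)|>4\sqrt{d/n}\,\br{\bsk}^\alpha$ has probability at most
\[ 4\exp\bigl(-4d\br{\bsk}^{2\alpha}\bigr)\le4\re^{-4d}\br{\bsk}^{-2}. \]
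Here we used $\br{\bsk}^{2\alpha}\ge1+\log\br{\bsk}$. These probabilities sum to at most $4\re^{-4d}(1+\pi^2/3)^d<1$, so a suitable set of nodes exists.
\end{proof}

Thus $n^{\wor}(\varepsilon,F_d^\alpha)$ is the smaller of $\varepsilon^{-2}$ and $\re^{\Theta(d)}\varepsilon^{-2/(2\alpha+1)}$, up to a factor $O_\alpha(d)$. In particular, every bound that is polynomial in $d$ has $\varepsilon$-exponent at least $2$.

Because the constant in Theorem~\ref{thm:main} is only exponential, it can be absorbed by coordinate weights. For $\gamma_1,\gamma_2,\ldots\in(0,1]$ define
\[ r_\gamma(\bsk)=\prod_{j\in\supp(\bsk)}\frac{|k_j|^\alpha}{\gamma_j},\qquad \supp(\bsk)=\{j:k_j\ne0\}. \]

\begin{theorem}\label{thm:weighted}
Let $\alpha\ge1/2$ and $p=2/(2\alpha+1)$. If $\sum_j\gamma_j^p<\infty$, then
\[ c\,n^{-\alpha-1/2}\le e^{\wor}(n,F_{d,r_\gamma})\le C\,n^{-\alpha-1/2} \]
for all $n$ and $d$, where $c,C>0$ depend only on $\alpha$ and $(\gamma_j)$.
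\end{theorem}

\begin{proof}
The lower bound is \eqref{eq:lower} with $S=\{0,\ldots,2n-1\}\times\{0\}^{d-1}$.

For the upper bound we use the anchored decomposition, as in \cite{KSWW10}. For $u\subset\{1,\ldots,d\}$ put $\gamma_u=\prod_{j\in u}\gamma_j$ and
\[ f_u(\bsx_u)=\sum_{v\subset u}(-1)^{|u\setminus v|}f(\bsx_v,\bszero). \]
Then $f=\sum_uf_u$, and one value of $f_u$ costs at most $2^{|u|}$ values of $f$.

By Theorem~\ref{thm:main} there is $B\ge1$ such that, for all $s\ge1$ and $m\ge0$, some linear rule with at most $m$ nodes has error at most $B^s(m+1)^{-1/p}$ in $F_s^\alpha$. For $m=0$ this is the zero rule. Given $\varepsilon>0$ and $u\ne\emptyset$, let $Q_u$ be such a rule with $s=|u|$ and with $m$ equal to
\[ n_u=\left\lfloor\bigl((4B)^{|u|}\gamma_u/\varepsilon\bigr)^p\right\rfloor. \]
Its error is at most $4^{-|u|}\varepsilon/\gamma_u$. The rule $Q(f)=f(\bszero)+\sum_{u\ne\emptyset}Q_u(f_u)$ uses at most
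\[ 1+\sum_{u\neq\emptyset}2^{|u|}n_u\le1+\varepsilon^{-p}\prod_{j=1}^\infty\bigl(1+2(4B\gamma_j)^p\bigr) \]
function values, and the product converges.

Let $f=\chi_{\bsk}$ and $U=\supp(\bsk)$. Then $f_u=\prod_{j\in u}(\re^{2\pi\ri k_jx_j}-1)$. This vanishes unless $u\subset U$, and its norm in $F_{|u|}^\alpha$ is at most $2^{|u|}\br{\bsk}^\alpha$. Since $r_\gamma(\bsk)=\br{\bsk}^\alpha/\gamma_U$, we obtain
\[ \frac{|\Ecal_Q(\bsk)|}{r_\gamma(\bsk)}\le\varepsilon\sum_{u\subset U}2^{-|u|}\gamma_{U\setminus u}\le\varepsilon\prod_{j=1}^\infty\max\left(1,\tfrac12+\gamma_j\right). \]
The last product is finite because $\gamma_j\to0$. Choosing $\varepsilon$ of order $n^{-1/p}$ finishes the proof.
\end{proof}

\subsection{Existence result for $0<\alpha<1/2$}

The rule \eqref{eq:rule} is not optimal for small $\alpha$. For $d=1$ it cannot distinguish $\chi_{n^2}$ from a constant, so its error is at least of order $n^{-2\alpha}$. A different argument still removes every power of $\log n$ from \eqref{eq:known}.

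\begin{theorem}\label{thm:small}
For $0<\alpha<1/2$ and $d\ge1$ there is a constant $C$ such that, for all $n\ge3$,
\[ e^{\wor}(n,F_d^\alpha)\le C\,n^{-\alpha-1/2}(\log\log n)^{d/2}. \]
\end{theorem}

We start from a scrambled net, whose error is small at most frequencies, and correct the exceptional frequencies by $L_2$-approximation. In this subsection constants may depend on $\alpha$ and $d$. We use the standard estimate
\begin{equation}\label{eq:cross}
 |\{\bsk:\br{\bsk}\le T\}|\le CT(\log2T)^{d-1},\qquad T\ge1.
\end{equation}

A $(t,m,d)$-net in base $2$ consists of $n=2^m$ points in $[0,1)^d$, with exactly $2^t$ of them in each dyadic box of volume $2^{t-m}$. Such nets exist for all $m\ge t$, with $t$ depending only on $d$ \cite{S67}. Owen's scrambling \cite{O97} assigns an independent fair bit to each coordinate $j$ and each dyadic interval $I\subset[0,1)$. If $I$ has length $2^{-(l-1)}$, this bit is added modulo $2$ to the $l$th binary digit of $x_j$ for all points whose original $j$th coordinate lies in $I$. Almost surely the result is again a $(t,m,d)$-net. The next lemma extends Owen's variance calculation to higher moments.

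\begin{lemma}\label{lem:scramble}
Let $Q$ be the QMC rule based on the scrambled net. For all $q\ge2$ and $\bsk\in\ZZ^d$,
\[ \bigl(\EE|\Ecal_Q(\bsk)|^q\bigr)^{1/q}\le C_1\,q^{d/2}\,n^{-1/2}\min\bigl(1,\br{\bsk}/n\bigr)^{1/2}, \]
where $C_1$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $E_l$ denote averaging over dyadic intervals of length $2^{-l}$. Put $D_0=E_0$, $D_l=E_l-E_{l-1}$ for $l\ge1$, and $D_{\bsl}=D_{l_1}\otimes\cdots\otimes D_{l_d}$. For $k\ne0$ we have $|E_l\chi_k|\le2^l/|k|$ and $|E_l\chi_k-\chi_k|\le2\pi|k|2^{-l}$, while $D_l\chi_0=0$ for $l\ge1$. Consequently
\begin{equation}\label{eq:haar}
 \|D_{\bsl}\chi_{\bsk}\|_\infty\le C2^{-\delta(\bsl)},\qquad \delta(\bsl)=\sum_{j=1}^d\bigl|l_j-\log_2\br{k_j}\bigr|.
\end{equation}
In particular $\Ecal_Q(\bsk)=\sum_{\bsl\ne\bszero}Q(D_{\bsl}\chi_{\bsk})$, with absolute convergence. The terms with $|\bsl|=l_1+\cdots+l_d\le m-t$ vanish by the net property.

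Let $|\bsl|>m-t$ and $u=\supp(\bsl)$. Group the original points by the dyadic intervals $I_j$ of length $2^{-(l_j-1)}$ that contain their coordinates $j\in u$. Each group lies in a dyadic box of volume at most $2^{t-m+d}$, so it has at most $2^{t+d}$ members.

The function $D_{\bsl}\chi_{\bsk}$ depends only on the first $l_j$ digits of each $x_j$. For $j\in u$ it changes sign when the $l_j$th digit is flipped. Conditionally on the bits that act on earlier digits, we therefore have
\[ Q(D_{\bsl}\chi_{\bsk})=\sum_{I=(I_j)_{j\in u}}a_I\prod_{j\in u}\epsilon_{j,I_j},\qquad \sum_I|a_I|^2\le\frac{2^{t+d}}n\|D_{\bsl}\chi_{\bsk}\|_\infty^2, \]
with independent uniform signs $\epsilon_{j,I_j}$. By Bonami's inequality \cite{B70}, the $L_q$-norm of a polynomial of degree at most $d$ in such signs is at most $q^{d/2}$ times its $L_2$-norm. With \eqref{eq:haar}, the $L_q$-norm of this term is at most $Cq^{d/2}n^{-1/2}2^{-\delta(\bsl)}$.

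Finally, $|\bsl|>m-t$ implies $\delta(\bsl)\ge\log_2(n/\br{\bsk})-t$, and hence
\[ 2^{-\delta(\bsl)/2}\le2^{t/2}\min(1,\br{\bsk}/n)^{1/2}. \]
Since $\sum_{\bsl}2^{-\delta(\bsl)/2}\le C$, the triangle inequality gives the claim.
\end{proof}

For the correction we use a recovery bound of Krieg \cite[Section~1]{K24}, which rests on \cite{RW16}. Let $\mathcal F$ be a subset of the Wiener algebra, let $\Omega\subset\ZZ^d$ be finite, and let $s\ge2$. There is a map $R$ that uses $O(s\log^3s\,\log|\Omega|)$ function values and satisfies, for all $f\in\mathcal F$,
\[ \|f-R(f)\|_{L_2}\le Cs^{-1/2}\sup_{g\in\mathcal F}\inf_{|S|\le s}\sum_{\bsk\notin S}|\hat g(\bsk)|+C\sup_{g\in\mathcal F}\sum_{\bsk\notin\Omega}|\hat g(\bsk)|. \]
Take for $\mathcal F$ the unit ball of $F_d^\alpha$, with $s=\lfloor n/\log^5n\rfloor$ and $\Omega=\{\br{\bsk}\le n^{1+1/(2\alpha)}\}$. For large $n$, the set $S=\{\br{\bsk}\le n/\log^{d+5}n\}$ is admissible by \eqref{eq:cross}. Then $R$ uses at most $n$ values, and
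\begin{equation}\label{eq:recovery}
 \|f-R(f)\|_{L_2}\le Cn^{-\alpha-1/2}(\log n)^{d+5}\qquad\text{for }\|f\|\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
It suffices to construct an algorithm with $2n$ nodes for all large $n=2^m$. Let $Q$ be as in Lemma~\ref{lem:scramble}, and set
\[ q=(3d+10)\log\log n,\qquad L=\re\,C_1q^{d/2},\qquad M_{\bsk}=\frac{\br{\bsk}}n,\qquad \tau_{\bsk}=Ln^{-1/2}M_{\bsk}^\alpha. \]
We may assume that $q\ge2+2/\alpha$. Define $b_{\bsk}=\Ecal_Q(\bsk)$ if $|\Ecal_Q(\bsk)|>\tau_{\bsk}$, and $b_{\bsk}=0$ otherwise. By the lemma,
\begin{align*}
 \EE|b_{\bsk}|^2\le\tau_{\bsk}^{2-q}\,\EE|\Ecal_Q(\bsk)|^q
 &\le\frac{L^2\re^{-q}}n\,M_{\bsk}^{2\alpha}\left(\frac{\min(1,M_{\bsk})^{1/2}}{M_{\bsk}^\alpha}\right)^q\\
 &\le\frac{L^2\re^{-q}}n\min(1,M_{\bsk}^{-2}).
\end{align*}
By \eqref{eq:cross} we have $\sum_{\bsk}\min(1,M_{\bsk}^{-2})\le Cn(\log n)^{d-1}$. Hence we can fix a scrambling for which
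\[ \|b\|_{\ell_2}\le CL\re^{-q/2}(\log n)^{(d-1)/2}\le CL(\log n)^{-d-5}. \]

Consider the deterministic algorithm
\[ Q'(f)=Q(f)-\operatorname{Re}\sum_{\bsk}b_{\bsk}\,\widehat{R(f)}(\bsk). \]
For real $f$, the error $Q'(f)-I_d(f)$ is the real part of
\[ \sum_{\bsk}\hat f(\bsk)\bigl(\Ecal_Q(\bsk)-b_{\bsk}\bigr)+\sum_{\bsk}b_{\bsk}\bigl(\hat f(\bsk)-\widehat{R(f)}(\bsk)\bigr). \]
Let $\|f\|\le1$. In modulus, the first sum is at most $\sup_{\bsk}\tau_{\bsk}/\br{\bsk}^\alpha=Ln^{-\alpha-1/2}$. The second is at most $CLn^{-\alpha-1/2}$, by the Cauchy--Schwarz inequality and \eqref{eq:recovery}. Since $L\le C(\log\log n)^{d/2}$, the theorem follows.
\end{proof}

\section{Optimal rates in the randomized setting}

Randomization gains a further factor $n^{-1/2}$, and no restriction on $\alpha$ is needed.

\begin{theorem}\label{thm:ran}
For every $\alpha\ge0$ there are constants $c_\alpha,\tilde B_\alpha>0$ such that, for all $n,d\ge1$,
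\[ c_\alpha\,n^{-\alpha-1}\le e^{\ran}(n,F_d^\alpha)\le\min\left(\frac2n,\ \tilde B_\alpha^d\,n^{-\alpha-1}\right). \]
\end{theorem}

The first upper bound uses a weighted Kronecker rule in the manner of Haselgrove \cite{H61}, with a random generator. The second uses the random dilation of Frolov's lattice due to Krieg and Novak \cite{KN17}. The lower bound follows Bakhvalov's method \cite{B59}.

\begin{proof}
For a random linear rule $Q$ we have
\[ \EE|Q(f)-I_d(f)|\le\|f\|\,\sup_{\bsk}\frac{\EE|\Ecal_Q(\bsk)|}{\br{\bsk}^\alpha}. \]

\emph{The bound $2/n$.} Let $m=\lceil n/2\rceil$, draw $\bsz$ uniformly from $[0,1)^d$, and put
\[ Q(f)=\frac1m\sum_{|h|<m}\left(1-\frac{|h|}m\right)f(\{h\bsz\}). \]
This rule has $2m-1\le n$ nodes and is exact for constants. For $\bsk\ne\bszero$, the number $mQ(\chi_{\bsk})$ is the Fej\'er kernel evaluated at the uniformly distributed point $\{\bsk\cdot\bsz\}$. The kernel is nonnegative with mean one, so $\EE|\Ecal_Q(\bsk)|=1/m\le2/n$.

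\emph{The bound $\tilde B_\alpha^dn^{-\alpha-1}$.} Take $\Gamma$ and $\psi$ as in \eqref{eq:rule}. Draw $u_1,\ldots,u_d$ independently and uniformly from $[1,2]$, let $\Gamma_u=\operatorname{diag}(u_1,\ldots,u_d)^{-1}\Gamma$, and put
\[ Q(f)=\det(\Gamma_u)\sum_{\bsy\in\Gamma_u}\psi(y_1)\cdots\psi(y_d)\,f(\{\bsy\}). \]
Since $\Nm(\Gamma_u)\ge2^{-d}/n$, Lemma~\ref{lem:lattice}(i) shows that there are at most $6^dn$ nodes. Poisson summation gives
\[ \Ecal_Q(\bsk)=\sum_{\bsxi\in\Gamma^*\setminus\{\bszero\}}\prod_{j=1}^d\hat\psi(u_j\xi_j-k_j). \]
We claim that, for every $A\ge1$,
\[ \int_1^2|\hat\psi(u\xi-k)|\rd u\le C_A\,\br{k}^{-1}\left(1+\frac{|\xi|}{\br{k}}\right)^{-A}. \]
If $|\xi|\ge2\br{k}$, then $|u\xi-k|\ge|\xi|/2$. If $|\xi|\le|k|/4$, then $|u\xi-k|\ge|k|/2$. In both cases the claim follows from the rapid decay of $\hat\psi$. In the remaining range the integral is at most $\min(\|\hat\psi\|_\infty,\|\hat\psi\|_1/|\xi|)\le C/\br{k}$.

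Lemma~\ref{lem:lattice}(ii) with $s=\alpha+1$ now gives
\[ \EE|\Ecal_Q(\bsk)|\le2(4C_A)^d\left(\frac\Delta n\right)^{\alpha+1}\br{\bsk}^\alpha. \]
Choose the field and its degree $D<2d$ as in the proof of Theorem~\ref{thm:main}, and replace $n$ by $\lfloor n/6^D\rfloor$. This gives the bound for $n\ge6^D$. For smaller $n$ the zero rule suffices, after enlarging $\tilde B_\alpha$.

\emph{The lower bound.} Let $N=4n$, and let $\phi$ be smooth with integral one and compact support in $(0,1)$. For $\epsilon\in\{\pm1\}^N$ define
\[ f_\epsilon(\bsx)=\sum_{i=0}^{N-1}\epsilon_i\,\phi(Nx_1-i),\qquad \bsx\in[0,1)^d. \]
Its Fourier coefficient at $(k,0,\ldots,0)$ is $N^{-1}\hat\phi(k/N)P(k)$, where $P(k)=\sum_i\epsilon_i\re^{-2\pi\ri ik/N}$. All other coefficients vanish. By Parseval's identity, the sum of $|P(k)|$ over a period of length $N$ is at most $N^{3/2}$. The decay of $\hat\phi$ then gives $\|f_\epsilon\|\le Y:=C_\alpha N^{\alpha+1/2}$.

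Apply a randomized algorithm to $f_\epsilon/Y$, with $\epsilon$ uniform and independent of $\omega$. By Markov's inequality, it stops after at most $2n$ evaluations with probability at least $1/2$. On this event, condition on $\omega$ and on the signs of the intervals $[i/N,(i+1)/N)$ that were visited. At least $2n$ signs remain independent and uniform, and each contributes $\pm1/(NY)$ to the integral. By symmetry and Khintchine's inequality, the conditional mean error is at least $c\sqrt n/(NY)$. This is of order $n^{-\alpha-1}$.
\end{proof}

Our deterministic rules also have a consequence outside the Wiener algebra. Let $H_{d,r}$ be the Hilbert space with $\|f\|_H^2=\sum_{\bsk}|\hat f(\bsk)|^2r(\bsk)^2$. For $r(\bsk)=\br{\bsk}^\alpha$ and $r=r_\gamma$ with $\alpha>1/2$, these are the unweighted and weighted Korobov spaces.

\begin{corollary}\label{cor:shift}
Let $\alpha>1/2$ and $r(\bsk)=\br{\bsk}^\alpha$. Let $Q$ be the rule of Theorem~\ref{thm:main}, and let $\bsz$ be uniform on $[0,1)^d$. Then
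\[ \left(\EE\bigl|Q(f(\cdot+\bsz))-I_d(f)\bigr|^2\right)^{1/2}\le B_\alpha^d\,n^{-\alpha-1/2}\|f\|_H\qquad\text{for all }f\in H_{d,r}. \]
For $r=r_\gamma$ and the rule of Theorem~\ref{thm:weighted}, the same holds under the hypothesis of that theorem, with a constant independent of $d$. No randomized algorithm has a better order.
\end{corollary}

\begin{proof}
By Parseval's identity in $\bsz$, the mean square error equals $\sum_{\bsk}|\hat f(\bsk)|^2|\Ecal_Q(\bsk)|^2$. By \eqref{eq:error}, this is at most $e^{\wor}(F_{d,r},Q)^2\|f\|_H^2$. Optimality is classical \cite{B59}. It also follows from the last proof, since $\|f_\epsilon\|_H\le CN^\alpha$.
\end{proof}

\begin{remark}
A randomly shifted lattice rule cannot exceed the rate $n^{-\alpha}$ in these spaces. Ullrich \cite{U17} reached $n^{-\alpha-1/2}$ for fixed $d$ by adding a random dilation. In \cite{DGS22,KKNU19} the number of nodes is randomized, and the dimension-independent rate has an arbitrarily small loss in the exponent. In Corollary~\ref{cor:shift} the shift is the only source of randomness, and the exponent is exact.
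\end{remark}

\end{document}
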